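\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Les}{\mathcal{L}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\p{\partial}

\begin{document}

\title{Real Kaehler submanifolds in any codimension\\
and the minimal case of the\\ Yan--Zheng conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chion and Dajczer described the second fundamental form of a real Kaehler
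submanifold $f\colon M^{2n}\to\R^{2n+p}$ at a point when $p\leq 11$, as a step
towards a conjecture of Yan and Zheng on Kaehler extensions. We remove the
restriction on $p$ and obtain the optimal estimate in every codimension. It is
given by an extremal function for quartic forms that equals $p$ for $p\leq 11$
and grows like $p^{3/2}/6$.

We then prove the conjecture itself for minimal submanifolds in its whole range
$p\leq 11$, where it was known for $p\leq 6$. Minimal examples show that its
conclusion fails for every $p\geq 12$.
\end{abstract}

By a \emph{real Kaehler submanifold} we mean an isometric immersion
$f\colon M^{2n}\to\R^{2n+p}$ of a connected Kaehler manifold $(M^{2n},J)$. We
do not exclude holomorphic immersions, nor ask the codimension to be
substantial. Let $\a$ be the second fundamental form, $N_1(x)$ its span at $x$,
and $\a_P$ its component in a normal subspace $P$. We write $\nu^c(\a_P)$ for
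the real dimension of the largest $J$-invariant subspace of the kernel of
$\a_P$. Then $\nu^c_f=\nu^c(\a)$ is the \emph{index of complex relative
nullity}.

A \emph{Kaehler extension} of $f$ is a real Kaehler submanifold
$\tilde f\colon\tilde M^{2n+2m}\to\R^{2n+p}$, $m\geq 1$, such that
$f=\tilde f\circ j$ for a holomorphic isometric embedding $j$. Yan and Zheng
\cite{YZ} conjectured that if $p\leq 11$ and $\nu_f^c<2n-2p$ everywhere, then
$f$ has a Kaehler extension on each connected component of an open dense subset.
The case $p=3$ is due to Dajczer and Gromoll \cite{DG} and the case $p=4$ to
\cite{YZ}. Codimensions five and six were treated in \cite{CG}, by an argument
in which a gap was pointed out in \cite{CD2}. The best result to date is that
of Chion and Dajczer \cite{CD2}. They prove the conjecture for $p\leq 6$, for
$7\leq p\leq 9$ provided that $f$ is nowhere complex ruled with rulings of a
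specified dimension, and for $7\leq p\leq 11$ under additional bounds on the
complex $s$-nullities. They regard ruled counterexamples for $p\geq 7$ as a
likely alternative.

That work rests on the pointwise theorem of \cite{CD1}, which we now recall.
Extend the inner product complex bilinearly, and let $\Sal$ be the complex span
of the vectors $\a(X,Y-iJY)$, $X,Y\in T_xM$. Let $Q(x)\subset N_1(x)$ consist
of the real parts of the vectors in $\Sal\cap\Sal^\perp$. Set $\ell=\dim Q(x)$
and split $N_1(x)=Q\oplus P$ orthogonally. Theorem~1 in \cite{CD1} says that if
$p\leq 11$ and $\nu^c_f(x)<2n-2p$, then $\ell>0$, the component $\a_Q$ is
complex linear, and $\nu^c(\a_P)\geq 2(n-p+\ell)$. An algebraic example in
\cite{CCD} shows that this does not carry over to $p=12$.
\vspace{1ex}

Our first purpose is to find the correct statement for all $p$. Call a complex
quartic form $\Phi$ \emph{concise} if no linear change of coordinates reduces
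its number of variables. Let $h(\Phi)$ be the dimension of the span of its
second partial derivatives. Set $\rho(0)=0$ and
$$
\rho(q)=\max\{r:\text{some concise quartic $\Phi$ in $r$ variables has }
h(\Phi)\leq q\}.
$$
This function has been studied in commutative algebra. By \cite{MZ} and
\cite{MNZ},
\begin{equation}\label{values}
\rho(q)=q\ \text{ if } q\leq 11,\qquad
\rho(q)=q+1\ \text{ if } 12\leq q\leq 15,\qquad
\rho(q)\sim \tfrac16\, q^{3/2}.
\end{equation}

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a real Kaehler submanifold of any
codimension. At any $x\in M^{2n}$ the following facts hold:
\begin{itemize}
\item[(i)] There is an isometric complex structure $\J$ on $Q$ such that
$\J\a_Q(X,Y)=\a_Q(X,JY)$ for all $X,Y\in T_xM$.
\item[(ii)] $\nu^c(\a_P)\geq 2n-2\rho(p-\ell)$.
\end{itemize}
In particular, if $\nu_f^c(x)<2n-2\rho(p)$ then $\ell>0$.
\end{theorem}

For $p\leq 11$ this is the theorem in \cite{CD1}. If $p=12$ or $13$, the same
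conclusions as there hold under the assumption $\nu^c_f(x)<2n-2p-2$. The jump
of $\rho$ at twelve comes from Stanley's nonunimodal Gorenstein $h$-vector
$(1,13,12,13,1)$; see \cite{St}.

The next result shows that Theorem \ref{main} is optimal for every $p$, even
among minimal submanifolds.

\begin{theorem}\label{sharp}
For all $p\geq 1$ and $n\geq\rho(p)$ there is a minimal real Kaehler
submanifold $f\colon M^{2n}\to\R^{2n+p}$ with $\dim N_1=p$, $Q=0$ and
$\nu^c_f=2n-2\rho(p)$ at every point. No restriction of $f$ to an open subset
has a Kaehler extension.
\end{theorem}

Products with holomorphic submanifolds whose first normal spaces fill the
normal bundle give equality in $(ii)$ when $\ell>0$. Since $\rho(p)>p$ for
$p\geq 12$, the statement of the conjecture is false in all these codimensions.
In the remaining ones we pass from the pointwise result to the local one.

\begin{theorem}\label{ext}
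Let $f\colon M^{2n}\to\R^{2n+p}$, $p\leq 11$, be a minimal real Kaehler
submanifold with $\nu^c_f<2n-2p$ at every point. Then, on each connected
component of an open dense subset of $M^{2n}$, there is a minimal Kaehler
extension $\tilde f\colon\tilde M^{2n+2}\to\R^{2n+p}$ of $f$.
\end{theorem}

Thus for minimal submanifolds the Yan--Zheng statement holds exactly when
$p\leq 11$, and none of the ruled counterexamples contemplated in \cite{CD2}
can be minimal. The extensions in the papers cited above are obtained by
attaching affine subspaces to $f$. For $p\geq 7$ we meet a case where that
construction is not available, and we solve a Cauchy problem instead. We do not
settle the conjecture for non-minimal submanifolds with $7\leq p\leq 11$.

\section{Preliminaries}

This section collects the facts on bilinear forms, quartics and Kaehler
submanifolds needed later. Vector spaces are complex and inner products are
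complex bilinear.
\vspace{1ex}

Given a bilinear map $\varphi\colon V_1\times V_2\to V_3$, let $\Sal(\varphi)$
be the span of its values and
$\Nu(\varphi)=\{Y\in V_2:\varphi(V_1,Y)=0\}$. A vector $X\in V_1$ is
\emph{regular} if $\varphi_X=\varphi(X,\cdot)$ has maximal rank. If $V_3$ has
an inner product, then $\varphi$ is \emph{flat} when
$\<\varphi(X,Y),\varphi(X',Y')\>$ is symmetric in $X,X'$, or equivalently in
$Y,Y'$. The following is Moore's lemma; see Proposition 4.6 in \cite{DT}.

\begin{proposition}\label{moore}
If $X$ is regular then $\varphi(V_1,\ker\varphi_X)\subset\varphi_X(V_2)$. If
$\varphi$ is flat, then also $\varphi(V_1,\ker\varphi_X)\perp\varphi_X(V_2)$.
\end{proposition}

\begin{proof}
If $Z\in\ker\varphi_X$ and $\varphi(Y,Z)\notin\varphi_X(V_2)$, then
$\varphi_{X+tY}$ has larger rank for small $t\neq 0$. The second assertion is
immediate.
\end{proof}

We identify forms with symmetric multilinear maps. If $S$ is a symmetric flat
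bilinear map, then
\begin{equation}\label{quartic}
\Phi(X,Y,X',Y')=\<S(X,Y),S(X',Y')\>
\end{equation}
is symmetric in all four arguments. The number $h(\Phi)$ is the rank of $\Phi$
as a bilinear form on the symmetric square, that is, the rank of the inner
product on $\Sal(S)$. Conversely, dividing the symmetric square by the kernel
of this bilinear form writes any quartic as \eqref{quartic} with
$\Sal(S)=\C^{h(\Phi)}$. For a recent use of this correspondence in the positive
definite case see \cite{Mo}.

\begin{proposition}\label{rho}
We have $\rho(q+1)\geq\rho(q)+1$, and \eqref{values} holds.
\end{proposition}

\begin{proof}
For the inequality, add the fourth power of a new variable. By Macaulay
duality, there is a concise quartic in $r$ variables with $h(\Phi)=h$ if and
only if $(1,r,h,r,1)$ is a Gorenstein $h$-vector. Let $h_0(r)$ be the least
such $h$. Theorem 3.2 in \cite{MZ} gives $h_0(r)=r$ for $r\leq 12$ and
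$h_0(r)=r-1$ for $13\leq r\leq 17$. Theorem 9 in \cite{MNZ} gives
$h_0(r)\sim(6r)^{2/3}$. So \eqref{values} follows once $h_0$ is known to be
nondecreasing.

Restriction does not increase $h$, so it suffices to see that a concise $\Phi$
in $r\geq 2$ variables is concise on some hyperplane. Suppose otherwise.
Consider the projective variety of pairs $([Y],[\lambda])$ such that
$\lambda(Y)=0$ and the linear form $\lambda$ divides $\p_Y\Phi$. Every
$[\lambda]$ occurs, so its dimension is at least $r-1$. The projection to $[Y]$
has finite fibers because $\p_Y\Phi\neq 0$, hence it is onto. Then
$4\Phi(Y)=(\p_Y\Phi)(Y)=0$ for every $Y$, a contradiction.
\end{proof}

We will also use this case of Macaulay's bound on Hilbert functions
(Theorem 4.2.10 in \cite{BH}).

\begin{proposition}\label{mac}
If the first derivatives of a space $\mathcal B$ of forms of degree $j+1$ span
a space of dimension $h\leq j$, then $\dim\mathcal B\leq h$.
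\end{proposition}

Now let $f$ be a real Kaehler submanifold. Let $E$ be the space of tangent
vectors of type $(1,0)$ and $N$ the complexified normal space. Let
$\gamma\colon(E\oplus\bar E)\times E\to N$ be the restriction of $\a$, and let
$S$ and $H$ be its restrictions to $E\times E$ and $\bar E\times E$. The
curvature tensor of $M^{2n}$ vanishes when its last two arguments lie in $E$.
Hence \emph{$\gamma$ is flat} by the Gauss equation, as in \cite{FHZ}. Notice
that $\Sal=\Sal(\gamma)$, that $\nu^c_f=2\dim\Nu(\gamma)$ and that
$\overline{H(\bar Y,Z)}=H(\bar Z,Y)$. We denote $R=\Sal\cap\Sal^\perp$.

For a unitary basis of $E$, flatness gives
$|\sum H(\bar e_i,e_i)|^2=\sum|H(\bar e_i,e_j)|^2$. Thus $f$ is minimal if and
only if $H=0$. In that case $f$ is pluriharmonic, so locally $f=G+\bar G$ where
$G$ is a holomorphic immersion into $\C^{2n+p}$ that is \emph{isotropic}:
$\<dG,dG\>=0$. Conversely, if $G$ is an isotropic holomorphic immersion, then
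$G+\bar G$ is a minimal immersion and its induced metric is Kaehler; see
Chapter 15 in \cite{DT}.

\section{The proofs}

We first prove an estimate for flat forms and deduce Theorems \ref{main} and
\ref{sharp}. The rest of the section is devoted to Theorem \ref{ext}.

\subsection{The second fundamental form}

\begin{theorem}\label{alg}
Let $\a$ be a real symmetric bilinear map from $(\R^{2n},J)$ to a Euclidean
vector space, and define $\gamma,S,H$ as above. If $\gamma$ is flat and
$\Sal(\gamma)$ is nondegenerate of dimension $q$, then
$\dim\Nu(\gamma)\geq n-\rho(q)$.
\end{theorem}

\begin{proof}
Orthogonal complements are taken in $\Sal(\gamma)$. Define $\Phi$ by
\eqref{quartic} and set $h=h(\Phi)$. Let $R_0=\Sal(S)\cap\Sal(S)^\perp$ and
$a=\dim R_0$, so that $\dim\Sal(S)=h+a$. The kernel of $\Phi$ is
$$
E_0=\{Z\in E: S(E,Z)\subset R_0\},
$$
and its codimension is at most $\rho(h)$.

Take $X\in E$ regular for $S|_{E\times E_0}$. The complex subspace
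$$
E_1=\{Z\in E_0: S(X,Z)=0\ \text{ and }\ H(\bar Z,X)\perp R_0\}
$$
has codimension at most $2a$ in $E_0$. Let $Y,Z\in E_1$ and $X',Y'\in E$. By
Proposition \ref{moore} there is $Z'\in E_0$ with $S(X',Z)=S(X,Z')$. Then
flatness yields
\begin{align*}
\<H(\bar Y,Z),S(X',Y')\>&=\<H(\bar Y,Y'),S(X',Z)\>
=\<H(\bar Y,Y'),S(Z',X)\>\\
&=\<H(\bar Y,X),S(Z',Y')\>=0.
\end{align*}
Thus $U=\Sal(H|_{\bar E_1\times E_1})$ lies in $\Sal(S)^\perp$. Being invariant
under conjugation, $U$ is nondegenerate, so $U\cap R_0=0$. Hence
$$
\dim U\leq\dim\Sal(S)^\perp-a=q-h-2a.
$$

Take $\bar X_1\in\bar E_1$ regular for $H|_{\bar E_1\times E_1}$. The subspace
$E_2=\{Z\in E_1:H(\bar X_1,Z)=0\}$ has codimension at most $\dim U$ in $E_1$.
Let $Z\in E_2$. By Proposition \ref{moore} the real vector $H(\bar Z,Z)$ is
orthogonal to itself, so it vanishes. For every $Y\in E$ we obtain
$$
|H(\bar Y,Z)|^2=\<H(\bar Y,Z),H(\bar Z,Y)\>=\<H(\bar Y,Y),H(\bar Z,Z)\>=0.
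$$
Flatness now gives $S(E,Z)\perp\Sal(H)$. Also $S(E,Z)\perp\Sal(S)$ because
$Z\in E_0$. Since $\Sal(\gamma)$ is nondegenerate, $S(E,Z)=0$. Thus
$E_2\subset\Nu(\gamma)$. By Proposition \ref{rho}, the codimension of $E_2$ is
at most
$$
\rho(h)+2a+(q-h-2a)\leq\rho(q).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $R$ is isotropic, $R\cap\bar R=0$ and $Q\otimes\C=R\oplus\bar R$. From
$R\subset\Sal\subset R^\perp$ we get
$\Sal=R\oplus(\Sal\cap(P\otimes\C))$. Hence $\gamma_Q$ takes values in $R$.
Then $(i)$ holds for the map $\J$ that equals $i$ on $R$ and $-i$ on $\bar R$.
Moreover, $\gamma_P$ is flat, and $\Sal(\gamma_P)\cong\Sal/R$ is nondegenerate
of dimension at most $p-\ell$. Theorem \ref{alg} applied to $\a_P$ gives
$(ii)$. If $\ell=0$ then $\a_P=\a$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take a concise quartic $\Phi$ in $\rho(p)$ variables with $h(\Phi)\leq p$.
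Since $\rho$ is strictly increasing, $h(\Phi)=p$. Regard $\Phi$ as a form on
$\C^n$ and write it as in \eqref{quartic} with $\Sal(S)=\C^p$. Identify
$\C^{2n+p}$ isometrically with $\C^n\oplus\C^p\oplus(\C^n)^*$ endowed with
$$
\<(z,u,\lambda),(z',u',\lambda')\>=\<u,u'\>+\lambda(z')+\lambda'(z).
$$
Define
$G(z)=\big(z,\tfrac12S(z,z),-\tfrac16\Phi(z,z,z,\cdot)\big)$. Then
$$
\<\p_XG,\p_YG\>=\Phi(z,X,z,Y)-\Phi(z,z,X,Y)=0,
$$
so $f=G+\bar G$ is a minimal real Kaehler submanifold. We have
$\p_X\p_YG=(0,u,-\<u,S(z,\cdot)\>)$ with $u=S(X,Y)$. As a function of
$u\in\C^p$, this expression induces an isometry onto $E^\perp/E\cong N$.
Therefore the $(2,0)$-part of $\a$ is $S$ at every point. It follows that
$\Sal=N$, $Q=0$ and $\nu_f^c=2n-2\rho(p)$.

For a Kaehler extension, a nonzero vector of type $(1,0)$ tangent to $\tilde M$
and normal to $M^{2n}$ is orthogonal to $\Sal$. This is impossible when
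$\Sal=N$.
\end{proof}

\subsection{The Kaehler extension}

Let $f$ be as in Theorem \ref{ext} and write locally $f=G+\bar G$, where $G$
takes values in $V=\C^{2n+p}$. We say that $G$ \emph{extends} if, near the
point considered, it is the restriction to a hypersurface of an isotropic
holomorphic immersion of dimension $n+1$. We must show that $G$ extends near
generic points. All sections below are holomorphic. We work away from a proper
analytic subset, so that the subspaces introduced form holomorphic bundles.

View $E$ as a subbundle of the trivial bundle with fiber $V$, and let $\p$
denote ordinary differentiation. Then $E^\perp=E\oplus N$, and the first and
second derivatives of $G$ span $\Os=E\oplus\Sal$. The bundle
$\hat W=E\oplus R$ equals $\Os\cap\Os^\perp$. The quotient $\Pe=\Os/\hat W$
has a nondegenerate inner product, and we call its rank $q$.

As in the study of nonparallel first normal bundles \cite{DT2}, consider the
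tensor $\chi(X,w)=\p_Xw \bmod\Os$ for $w\in\Os$. It vanishes for $w\in E$, and
$\chi(X,S(Y,Z))$ is symmetric in $X,Y,Z$. Set
$$
W=\Nu(\chi)=E\oplus L,\qquad L\subset\Sal.
$$
If $w$ is a section of $W$ and $Y$ one of $E$, then
$\<w,\p_XY\>=-\<\p_Xw,Y\>=0$. Hence $L\subset R$. Since
$R\subset\Sal^\perp$, we can write
\begin{equation}\label{p}
p=q+2k_1+2k_2+\varepsilon,\qquad k_1=\dim L,\quad k_2=\dim R/L,\quad
\varepsilon\geq 0.
\end{equation}

For $L'\subset\Sal$ let $D(L')=\{Z\in E:S(E,Z)\subset L'\}$. Set $D=D(R)$,
$T=E/D$ and
$$
r=\dim T,\qquad d'=\dim D/D(L),\qquad d=\dim D(L)/D(0).
$$
The quartic \eqref{quartic} is concise on $T$ and has $h(\Phi)=q\leq 11$.
Therefore \eqref{values} and the assumption on $\nu_f^c$ give
\begin{equation}\label{rank}
r\leq q\qquad\text{and}\qquad r+d+d'\geq p+1.
\end{equation}

Following the method of Dajczer and Florit \cite{DF}, define
$$
\phi\colon E\times W\to\Pe,\qquad \phi(X,w)=\p_Xw\bmod\hat W.
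$$
Differentiating $\<w,\p_Yw'\>=0$ along a coordinate field gives
$\<\p_Xw,\p_Yw'\>=-\<w,\p_X\p_Yw'\>$, so $\phi$ is flat. Its restriction to
$E\times E$ is symmetric and spans $\Pe$. Moreover, $\Nu(\phi)\cap E=D$.

\begin{lemma}\label{ruled}
If $\Nu(\phi)\neq D$ then $G$ extends.
\end{lemma}

\begin{proof}
Take a section $w$ of $\Nu(\phi)$ that is nowhere in $E$. Then $G(z)+tw(z)$ is
an immersion for small $t$, and its derivatives lie in the isotropic space
$\hat W(z)$.
\end{proof}

\emph{From now on we assume that $\Nu(\phi)=D$.} For $Z\in D$, $w\in W$ and
$X,Y\in E$ we have
$\<\phi(Z,w),\phi(X,Y)\>=\<\phi(X,w),\phi(Z,Y)\>=0$. Thus $\phi(D,W)=0$, and
$\phi$ descends to
$$
\phi\colon T\times\M\to\Pe,\qquad \M=W/D\supset T,\qquad \dim\M=r+k_1.
$$
For $Z\in D(L)$ define the tensor $c_ZY=\p_YZ\bmod D$, with values in $\M$.
Commuting derivatives gives
\begin{equation}\label{sym}
\phi(X,c_ZY)=\phi(Y,c_ZX).
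\end{equation}
The right side vanishes for $Y\in D$. Hence $c_Z(D)=0$, and $c_Z$ is a map
$T\to\M$. Its projection to $\M/T=L$ is $S(\cdot,Z)$.

The next two lemmas bound the terms in \eqref{rank}.

\begin{lemma}\label{dprime}
We have $d'\leq 2k_2$ and $d'\leq k_2(k_2+1)/2$.
\end{lemma}

\begin{proof}
Fix a point. Choose linear forms $\eta_1,\dots,\eta_s$ on $V/\Os$ such that the
chain
$$
L_0=R,\qquad L_j=\{\xi\in L_{j-1}:\eta_j\chi(E,\xi)=0\}
$$
ends at $L_s=L$. Set $a_j=\dim L_{j-1}/L_j$ and
$d_j=\dim D(L_{j-1})/D(L_j)$. Then $\sum a_j=k_2$ and $\sum d_j=d'$. To
$Z\in D(L_{j-1})$ assign the symmetric bilinear form
$$
(X,Y)\mapsto\eta_j\chi(X,S(Y,Z))=\eta_j\chi(Z,S(X,Y)).
$$
It is zero exactly when $Z\in D(L_j)$. By the first expression, its kernel
contains the left kernel of $\eta_j\chi|_{E\times L_{j-1}}$, which has
codimension $a_j$. So $d_j\leq a_j(a_j+1)/2$. This gives the second estimate,
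and also $d_j\leq 2a_j$ if $a_j\leq 3$. By the second expression, the form is
determined by a linear functional on $\Sal/L$. So $d_j\leq q+k_2\leq 11-k_2$,
which is less than $2a_j$ if $a_j\geq 4$.
\end{proof}

\begin{lemma}\label{seven}
If $1\leq q\leq 7$ then $d+1\leq r+k_1\leq q$.
\end{lemma}

\begin{proof}
Let $\A$ be the space of linear maps $c\colon T\to\M$ with
$\phi(X,cY)=\phi(Y,cX)$. It contains the inclusion and the maps $c_Z$, so
$\dim\A\geq d+1$. We show that $\dim\A\leq\dim\M\leq q$.

Identify $u\in\Pe$, $w\in\M$ and $c\in\A$, respectively, with the forms
$$
\<u,\phi(\cdot,\cdot)\>,\qquad \<\phi(\cdot,w),\phi(\cdot,\cdot)\>,\qquad
\<\phi(\cdot,c\,\cdot),\phi(\cdot,\cdot)\>
$$
on $T$. They are symmetric, of degrees $2$, $3$ and $4$, and the
identifications are injective. Up to constants, the maps $c\mapsto cX$ and
$w\mapsto\phi(X,w)$ become differentiation along $X$.

For generic $X\in T$ set $\M_X=\ker\phi_X$, $\A_X=\{c\in\A:cX=0\}$ and
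$\Les_X=\Sal(\phi|_{T\times\M_X})$. The dimension $\sigma$ of $\Les_X$ does not
depend on the generic $X$. Proposition \ref{moore} gives
\begin{equation}\label{LX}
\Les_X\subset\phi_X(\M)\subset\Les_X^\perp .
\end{equation}
So $\Les_X$ is isotropic and $\sigma\leq 3$.

Suppose that $\sigma=3$, and let $Y$ be generic. The space
$\Les_Y^\perp/\Les_Y$ is nondegenerate of dimension at most one, so every null
vector of $\Les_Y^\perp$ lies in $\Les_Y$. If $w\in\M_X$, then $\phi(Y,w)$ is
such a vector, since it belongs to both $\Les_X$ and $\phi_Y(\M)$. By
\eqref{LX} we get $\<\phi(Y,w),\phi(Y,Y)\>=0$. Thus the cubic $w$ vanishes
identically. Hence $\M_X=0$, which contradicts $\sigma=3$.

Therefore $\sigma\leq 2$. The derivatives of $\M_X$ span $\Les_X$, and those of
$\A_X$ lie in $\M_X$. Proposition \ref{mac} yields
$\dim\A_X\leq\dim\M_X\leq\sigma$. Together with \eqref{LX} this gives
$\dim\M\leq(q-\sigma)+\sigma=q$.

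Finally, send $w\in\M$ to the bilinear form $(Y,u)\mapsto\<\phi(Y,w),u\>$ on
$T\times\Les_X$. This linear map kills $cX$ for all $c\in\A$, because
$\phi(Y,cX)=\phi(X,cY)\in\Les_X^\perp$. Its rank on $T$ is the number of
variables on which the quadrics in $\Les_X$ depend, which is at least $\sigma$
since $\sigma\leq 2$. Hence $\dim\A\leq(\dim\M-\sigma)+\dim\A_X\leq\dim\M$.
\end{proof}

\begin{proposition}\label{onecase}
We have $k_1=1$, $k_2=0$ and $d\geq 3$.
\end{proposition}

\begin{proof}
By Lemma \ref{dprime}, $\delta=\varepsilon+2k_2-d'$ is nonnegative. From
\eqref{p} and \eqref{rank} we obtain
$$
r+d\geq q+2k_1+1+\delta,
$$
and so $d\geq 2k_1+1$. Since $d>0$ forces $L\neq 0$, we have $k_1\geq 1$ and
$d\geq 3$. Then $q\geq 1$, for otherwise $\Nu(\phi)=W\neq D$.

Suppose that $k_1+k_2\geq 2$. Then $q\leq 7$, and Lemma \ref{seven} gives
$r+d\leq 2q-k_1-1$. Hence $q\geq 3k_1+2+\delta$, and by \eqref{p}
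$$
5k_1+2k_2+\varepsilon+\delta\leq 9.
$$
So $k_1=1$ and $k_2\in\{1,2\}$. Lemma \ref{dprime} now gives
$\delta\geq\varepsilon+1$, which leaves only $k_2=1$ and $\varepsilon=0$. Then
$\Os^\perp=\hat W$. For each $X$, the form $\<\p_Xw,w'\>$ on $\hat W$ is
skew-symmetric and vanishes for $w\in W$. As $\hat W/W$ is a line, this form is
zero. Thus $\p_X\hat W\subset\hat W^\perp=\Os$. This says that $W=\hat W$,
contrary to $k_2=1$.
\end{proof}

In the case that remains, $W=\hat W$ has rank $n+1$ and $D(L)=D$. We will
construct an extension with tangent space $W$ along $M^{2n}$. The next lemma
supplies the missing derivative. It is stated over a local ring because we do
not know that the variety of integral elements of our system is smooth.

\begin{lemma}\label{polar}
Let $\Lambda$ be a commutative local $\C$-algebra with residue field $\C$. Let
$T$, $\M=T\oplus\Lambda\xi$ and $\Pe'$ be free modules of finite rank, with a
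symmetric bilinear form on $\Pe'$. Let $\phi\colon T\times\M\to\Pe'$ be flat.
Let $c_a=\beta_a+\mu_a\xi\colon T\to\M$, $a=0,1,2,\dots$, be finitely many
linear maps with $\beta_a(T)\subset T$ and $\phi(X,c_aY)=\phi(Y,c_aX)$, where
$c_0$ is the inclusion. Assume that, modulo the maximal ideal, the forms
$\mu_1,\mu_2$ are independent and the map
$$
\iota\colon\M\to\mathrm{Sym}^3T^*,\qquad
\iota(w)(X,Y,Z)=\<\phi(X,w),\phi(Y,Z)\>,
$$
is injective. Then there are $n_a\in\M$, with $n_0=\xi$, and a linear map
$\psi\colon\M\to\Pe'$ such that
\begin{equation}\label{pol}
\psi(c_aY)=\phi(Y,n_a),\qquad
\<\psi w,\phi(X,w')\>=\<\phi(X,w),\psi w'\>
\end{equation}
for all $X,Y\in T$ and $w,w'\in\M$.
\end{lemma}

\begin{proof}
The assumptions imply that $\iota$ has a left inverse $\pi$ and that
$\mu_1,\mu_2$ are part of a basis of $T^*$. The forms
\begin{align*}
\Gamma_a(X,Y,Z)&=\<\phi(X,\xi),\phi(Y,c_aZ)\>,\\
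\Theta_{ab}(X,Y,X',Y')&=\<\phi(X,c_aY),\phi(X',c_bY')\>
\end{align*}
are symmetric in all their arguments. In particular $\Theta_{ab}=\Theta_{ba}$.
Splitting $c_bY=\beta_bY+\mu_b(Y)\xi$ gives
$$
\Theta_{ab}(\cdot,\cdot,\cdot,Y)
=\Theta_{a0}(\cdot,\cdot,\cdot,\beta_bY)+\mu_b(Y)\Gamma_a
=\iota(c_a\beta_bY)+\mu_b(Y)\Gamma_a.
$$
Therefore
$\iota(c_a\beta_bY-c_b\beta_aY)=\mu_a(Y)\Gamma_b-\mu_b(Y)\Gamma_a$.
Set $n_a=\pi\Gamma_a$, so that $n_0=\xi$. Then
\begin{equation}\label{comm}
c_a\beta_bY-c_b\beta_aY=\mu_a(Y)n_b-\mu_b(Y)n_a
\end{equation}
and $\mu_a(Y)(\Gamma_b-\iota n_b)=\mu_b(Y)(\Gamma_a-\iota n_a)$. Evaluating the
latter on vectors dual to $\mu_1,\mu_2$ shows that $\Gamma_a=\iota n_a$ for all
$a$.

Next, we have
$$
\phi(Y,c_a\beta_bY)=\phi(\beta_bY,c_aY)
=\phi(\beta_bY,\beta_aY)+\mu_a(Y)\phi(\beta_bY,\xi).
$$
Apply $\phi(Y,\cdot)$ to \eqref{comm} and use that $\phi$ is symmetric on
$T\times T$. We find that the linear maps
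$\delta_a(Y)=\phi(Y,n_a)-\phi(\beta_aY,\xi)$ satisfy
$\mu_a\delta_b=\mu_b\delta_a$ as quadratic polynomials in $Y$. Since $\mu_1$
and $\mu_2$ are distinct coordinates, $\delta_1=\mu_1g$ for some $g\in\Pe'$.
Then $\delta_a=\mu_ag$ for every $a$. Define $\psi Y=\phi(Y,\xi)$ for $Y\in T$
and $\psi\xi=g$. The first equation in \eqref{pol} follows.

The second equation holds for $w,w'\in T$ because $\iota(\xi)$ is symmetric,
and it is trivial for $w=w'=\xi$. For the mixed case take $Y$ with
$\mu_1(Y)=1$, so that $g=\delta_1(Y)$. For $X,Z\in T$ we get
$$
\<g,\phi(X,Z)\>=\Gamma_1(X,Z,Y)-\iota(\xi)(X,Z,\beta_1Y)
=\<\phi(X,\xi),\phi(Z,\xi)\>,
$$
as required.
\end{proof}

\begin{proposition}\label{cauchy}
If $\Nu(\phi)=D$ then $G$ extends.
\end{proposition}

\begin{proof}
We use Proposition \ref{onecase}. Since $c_Z(D)=0$ and $\phi(D,W)=0$, the
distribution $D$ is integrable and both $D$ and $W$ are constant along its
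leaves. Take a transversal to the leaves with coordinates $s=(s_1,\dots,s_r)$,
and let $w_0(s)$ be the restriction of $G$ to it. Choose a frame
$w_1(s),\dots,w_{n+1}(s)$ of $W$ whose first $n-r$ vectors span $D$. In
suitable coordinates,
\begin{equation}\label{param}
G(s,v)=w_0(s)+\sum_{a=1}^{n-r}v_aw_a(s).
\end{equation}

Let $\mathcal F$ be the complex manifold of all
$(w_0,\dots,w_{n+1})\in V^{n+2}$ such that $w_1,\dots,w_{n+1}$ is a basis of an
isotropic subspace. On $\mathcal F$ we call this subspace $W$, and we set
$D=\mathrm{span}\{w_1,\dots,w_{n-r}\}$, $\M=W/D$ and $\Pe'=W^\perp/W$. Let
$\Ho\subset T\mathcal F$ be the distribution given by
$$
\dot w_a\in W\quad(0\leq a\leq n-r),\qquad
\dot w_i\in W^\perp\quad(1\leq i\leq n+1).
$$
The map $\Psi_0(s)=(w_0(s),\dots,w_{n+1}(s))$ is tangent to $\Ho$.

A vector $e\in\Ho$ determines elements $\tau_a(e)=\dot w_a\bmod D$ of $\M$ and
a linear map $\phi_e\colon\M\to\Pe'$, $w_i\mapsto\dot w_i$. These data can be
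prescribed freely. The distribution $\Ho$ is the common kernel of the one-forms
$\<dw_a,\eta\>$ and $\<dw_i,w_j\>$, where $\eta$ runs over a local frame of
$W^\perp$. Denote any of these forms by $\vartheta$. For $e,e'\in\Ho$ the
numbers $d\vartheta(e,e')$ are, up to sign, the components of
\begin{equation}\label{curv}
\phi_e\tau_a(e')-\phi_{e'}\tau_a(e)\qquad\text{and}\qquad
\<\phi_ew,\phi_{e'}w'\>-\<\phi_{e'}w,\phi_ew'\>.
\end{equation}

Consider the manifold of $r$-tuples $(e_1,\dots,e_r)$ of vectors of $\Ho$ with
a common base point. In its ring of holomorphic germs at
$(\p_1\Psi_0(0),\dots,\p_r\Psi_0(0))$, let $I$ be the ideal generated by the
functions $d\vartheta(e_j,e_k)$. These vanish at that point, so the quotient
$\Lambda$ by $I$ is a local ring.

Over $\Lambda$, the elements $X_j=\tau_0(e_j)$ are a basis of a free summand
$T$ of $\M$ of corank one. Fix a complement $\Lambda\xi$ and define
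$\phi(X_j,\cdot)=\phi_{e_j}$ and $c_aX_j=\tau_a(e_j)$. By \eqref{curv}, $\phi$
is flat and $\phi(X,c_aY)$ is symmetric. Modulo the maximal ideal we recover
the tensors $\phi$ and $c_{w_a}$ of $G$. There $\iota$ is injective because
$\Nu(\phi)=D$, and the forms $\mu_a$ span a space of dimension $d\geq 3$. After
reordering the frame, Lemma \ref{polar} applies.

Lift $n_a$ and $\psi$ to holomorphic germs, and choose a holomorphic map
$\Xi(e_1,\dots,e_r)\in\Ho$, preserving base points, with $\tau_a(\Xi)=n_a$ and
$\phi_\Xi=\psi$. Then \eqref{pol} and \eqref{curv} give
\begin{equation}\label{ideal}
d\vartheta(\Xi,e_j)\in I\quad\text{for all $\vartheta$ and $j$.}
\end{equation}
Let $\Pi\colon T\mathcal F\to\Ho$ be a local holomorphic projection. The
Cauchy--Kovalevskaya theorem provides a holomorphic solution $\Psi(s,t)$ of
$$
\p_t\Psi=\Xi(\Pi\p_1\Psi,\dots,\Pi\p_r\Psi),\qquad\Psi(s,0)=\Psi_0(s).
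$$

To see that $\Psi$ is tangent to $\Ho$ we argue as in the proof of the
Cartan--Kaehler theorem \cite{BC}. Let $u$ be the vector of all the functions
$\vartheta(\p_j\Psi)$. Then $\p_j\Psi-\Pi\p_j\Psi$ is a combination of the
components of $u$ with holomorphic coefficients. Since $\vartheta(\p_t\Psi)=0$,
we have
$$
\p_t\,\vartheta(\p_j\Psi)=d\vartheta(\p_t\Psi,\p_j\Psi).
$$
By \eqref{ideal}, the right side is a holomorphic combination of the components
of $u$ and of the functions
$$
d\vartheta(\p_j\Psi,\p_k\Psi)
=\p_j\,\vartheta(\p_k\Psi)-\p_k\,\vartheta(\p_j\Psi).
$$
Thus $\p_tu=Au+\sum B_j\p_ju$ for holomorphic matrices $A$ and $B_j$. As $u=0$
at $t=0$, all Taylor coefficients of $u$ in $t$ vanish, and $u=0$.

Let $w_a(s,t)$ be the components of $\Psi$ and set
$$
\tilde G(s,v,t)=w_0(s,t)+\sum_{a=1}^{n-r}v_aw_a(s,t).
$$
All first derivatives of $\tilde G$ lie in the isotropic space $W(s,t)$. At the
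origin they span it, since $\p_tw_0\equiv\xi\bmod D$. So $\tilde G$ is an
isotropic immersion near the origin, and it restricts to \eqref{param} at
$t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By Lemma \ref{ruled} and Proposition \ref{cauchy}, near every point of an open
dense subset $G$ extends to an isotropic holomorphic immersion $\tilde G$ of
dimension $n+1$. Then $\tilde f=\tilde G+\overline{\tilde G}$ is a minimal
Kaehler extension of $f$ there. A maximal family of disjoint connected open
sets on which such an extension exists has dense union.
\end{proof}

\begin{remark}
The situation of Proposition \ref{cauchy} already occurs for $p=7$. Let
$w(s)=(1,s,s^2,s^3,s^4)$, and give $\C^5$ the inner product with
$\<w(s),w(s')\>=(s-s')^4$. Consider
$$
G=(v_1w(s_1),\dots,v_5w(s_5))\in\C^{25},\qquad s_1+\dots+s_5=0,\quad v_i\neq 0.
$$
This is an isotropic immersion with $n=9$ and $p=7$. The bundles $D$, $W$ and
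$\Os$ are the sums over the five factors of the spans of $\{w\}$, $\{w,w'\}$
and $\{w,w',w''\}$, respectively. Hence $\Nu(\phi)=D$. The subspace $D(0)$ is
the radial line, so $\nu^c_f=2<2n-2p$. The submanifold is complex ruled with
rulings of real dimension $2n-8$, which is the case excluded for $p=7$ in
Theorem~1 of \cite{CD2}. It extends by dropping the relation among the $s_i$.
\end{remark}

\end{document}
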